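\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\dist}{\mathrm{distinct}}
\newcommand{\idt}{\mathrm{identical}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
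\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Law}{Law}

\begin{document}

\title{Sharp Measurement Conditions for Subgaussian Multi-Sensor Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a parallel acquisition system, several sensors observe one signal, each through its own sensor profile matrix. Chun and Adcock showed that, for well-behaved profiles, $m \gtrsim s \ln^2(s) \ln(N) \ln(m)$ subgaussian measurements give a restricted isometry on the $s$-sparse vectors of $\bbC^N$. In this paper, we replace this product of logarithms by a sum, with no further assumption on the system. If the sensors sample independently, then $m \gtrsim s \ln N + s \ln s \ln\ln s$ measurements suffice. If they share one random matrix, then $m \gtrsim s \ln N + s \ln^2 s$ suffice. Explicit systems show that both conditions are best possible for $s \leq N^{\kappa}$, for every fixed $\kappa<1$. For independent sensors we find the sharp condition at all sparsities, and we obtain the Gaussian rate $s \ln(eN/s)$ as soon as each of the $C$ sensors takes on the order of $\ln C$ measurements. As special cases, we improve the restricted isometry bounds for block-diagonal, partial random circulant and time-frequency structured random matrices.
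\end{abstract}

\section{Introduction}
Compressed sensing (CS) concerns the reconstruction of a nearly $s$-sparse vector in $\bbC^N$ from its noisy image under a matrix $A \in \bbC^{m \times N}$. When $A$ has the \textit{Restricted Isometry Property (RIP)}, $\ell^1$ minimization accomplishes this for all such vectors at once. A dense Gaussian matrix has the RIP with $m \asymp s\ln(eN/s)$ rows, and no matrix does better \cite{FR}. Guarantees for structured random matrices usually carry several additional logarithmic factors. We determine how much of this loss is real for multi-sensor systems.

\subsection{Compressed sensing and parallel acquisition}\label{ss:model}
We use the model of Chun \& Adcock \cite{CA17,CA}. There are $C$ sensors, and each takes $m/C$ measurements. The measurement matrix is
\begin{equation}\label{Adef}
A = \frac{1}{\sqrt m}\begin{bmatrix} \tilde A_1 H_1 U \\ \vdots \\ \tilde A_C H_C U\end{bmatrix},
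\end{equation}
where $U \in \bbC^{N\times N}$ is a unitary \textit{sparsity basis}, the $\tilde A_c \in \bbC^{m/C \times N}$ are subgaussian random matrices, and the $H_c \in \bbC^{N \times N}$ are deterministic \textit{sensor profile} matrices. The profiles obey the \textit{joint near-isometry condition}
\begin{equation}\label{nearIso}
\alpha I \preceq C^{-1}\sum_{c=1}^C H_c^* H_c \preceq \beta I, \qquad 0<\alpha\leq\beta .
\end{equation}
Sampling is called \textit{distinct} if the $\tilde A_c$ are independent, and \textit{identical} if they all equal one matrix $\tilde A$. The interaction of the profiles with the sparsity basis is measured by
\[
\Gamma_{\dist} = \frac{1}{\sqrt\alpha}\max_{c,j}\|H_cUe_j\|,\qquad
\Gamma_{\idt} = \frac{1}{\sqrt\alpha}\max_{j}\big\|\begin{bmatrix}H_1Ue_j & \cdots & H_CUe_j\end{bmatrix}\big\| .
\]
We write $\Gamma$ for whichever of these is relevant. By \eqref{nearIso}, $\Gamma\geq1$.

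The main result of \cite{CA} states that $A$ has an asymmetric RIP (Definition \ref{d:ARIP}) with distortion $\delta$ and failure probability $\varepsilon$ when
\begin{equation}\label{meas}
m \gtrsim \delta^{-2}\cdot\frac{\beta}{\alpha}\cdot\Gamma^2\cdot s\cdot\big(L+\ln(2/\varepsilon)\big),
\end{equation}
where, in both sampling scenarios, $L = \ln^2(2s)\ln(2N)\ln(2m)$.

\subsection{Contributions}
\subsubsection{Measurement conditions}
Theorems \ref{t:dist} and \ref{t:idt} show that \eqref{meas} remains sufficient when $L$ is replaced by
\begin{equation}\label{Ldef}
\begin{aligned}
L_{\dist} &= \ln(eN/s)+\ln(2m)\ln\big(2\min\{m/s,\,N/s\}\big), &&\text{(distinct sampling)},\\
L_{\idt} &= \ln(eN/s)+\ln(2m)\ln\big(2\min\{m,\,N/s\}\big), &&\text{(identical sampling)}.
\end{aligned}
\end{equation}
Both are $\lesssim\ln(2m)\ln(eN/s)$, so the gain is always at least of order $\ln^2(2s)$. For large $N$ it is greater, because the term $\ln(eN/s)$ is not multiplied by any other logarithm. The dependence on $\delta$, $\varepsilon$, $\beta/\alpha$ and $\Gamma$ in \eqref{meas} is unchanged. For distinct sampling, Theorem \ref{t:tall} shows that $L=\ln(eN/s)$ suffices once $m/C\gtrsim\delta^{-2}(\beta/\alpha)^2\ln(2C)$.

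\subsubsection{Sharpness}
Fix $\kappa<1$ and let $3 \leq s\leq N^\kappa$. Propositions \ref{p:dist} and \ref{p:idt} show that the number of measurements needed for the RIP, in the worst case over systems with $\alpha=\beta=\Gamma=1$, is of exact order
\begin{equation}\label{sharp}
\begin{aligned}
&s\ln N+s\ln s\,\ln\ln s, &&\text{(distinct sampling)},\\
&s\ln N+s\ln^2 s, &&\text{(identical sampling)},
\end{aligned}
\end{equation}
with constants depending on $\kappa$. Thus identical sampling can be more expensive than distinct sampling even when the two values of $\Gamma$ agree. For distinct sampling we find the exact order for all $2 \leq s\leq N$.

\subsubsection{Examples}
In \S\ref{s:examples} we specialize to three standard ensembles. For instance, a partial random circulant matrix with an arbitrary set of rows has the RIP when $m\gtrsim s\ln N+s\ln^2s$. This matches the Gaussian rate for $s\leq\exp(\sqrt{\ln N})$.

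\subsection{Relation to previous work}
The bound of \cite{CA}, like the earlier bound for block-diagonal matrices in \cite{EYRW}, comes from the chaos inequality of Krahmer, Mendelson \& Rauhut \cite{KMR} and Dudley's integral. Later work has extended this approach to group sparsity \cite{KBM} and to heavier tails \cite{CDD,DSUW}. We know of no previous reduction of the logarithmic factor in \eqref{meas} for general profiles.

For partial random circulant matrices with a prescribed set of rows, \cite{KMR} gives $m\gtrsim s\ln^2(s)\ln^2(N)$, and \cite{CA} replaces one factor $\ln N$ by $\ln m$. More is known if the rows are chosen at random. In that case Huang, Pang \& Xu \cite{HPX} obtain the RIP with $s\ln^2(s)\ln N$ rows for bounded generators. Mendelson, Rauhut \& Ward \cite{MRW} obtain uniform recovery, without passing through the RIP, from $s\ln(eN/s)$ rows when $s\lesssim\sqrt{N/\ln N}$.

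For randomly subsampled flat orthogonal matrices, the bounds of Bourgain \cite{Bou} and Haviv \& Regev \cite{HR} were recently improved by Burstein, Iosevich \& Krause \cite{BIK} to $s\ln(2s)\ln(2eN/s)$ at fixed distortion. This matches the lower bound of B\l asiok et al.\ \cite{BLLMR} for Hadamard matrices. Those results concern a different model and do not cover \eqref{Adef}. The rates \eqref{sharp} also have a different form, since $\ln s$ does not multiply $\ln N$.

Our proofs borrow several ideas. The passage to a decoupled chaos and the self-bounding step follow \cite{KMR}. Our decomposition by singular values is a matrix version of the decomposition by amplitudes in \cite{Bou,HR}. We use Maurey's empirical method in an unbiased form, a device applied to Hanson--Wright estimates in \cite{BCK}. Controlling a supremum by mutual information goes back to \cite{RZ,AAV}; see \cite{Liu,Zad} for rate-distortion and Bayesian versions. The telescoping in Lemma \ref{l:tele} is akin to that of correlation rounding \cite{RT}. In \S\ref{ss:descent} we record the corrections of an online algorithm and charge all scales to one potential. This is the method of \cite{BIK}, run here with the $q$-norm algorithm of \cite{GLS}. Our lower bounds count subspaces of $\bbF_2^n$, as does \cite{BLLMR}. The main new steps are Lemmas \ref{l:local} and \ref{l:resample} and the chaos estimates of \S\ref{ss:chaosdist} and \S\ref{ss:chaosidt}.

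\subsection{Notation}
The symbol $\|\cdot\|$ stands for the Euclidean norm of a vector and the spectral norm of a matrix, and $\|\cdot\|_F$ for the Frobenius norm. The $e_j$ are the coordinate vectors, and $B_s$ is the set of $h\in\bbC^N$ with $\|h\|\leq1$ and at most $s$ nonzero entries. Constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ depend at most on the subgaussian parameter. In a hypothesis, $\gtrsim$ requires a sufficiently large constant. We write $\sH$, $\sI$ and $\sD$ for Shannon entropy, mutual information and relative entropy, with natural logarithms, and use their basic properties freely \cite{PW}. The standard Gaussian measure, in any dimension, is $\gamma$.

\section{Main results}

\subsection{Preliminaries}
A random vector or matrix is \textit{subgaussian} with parameter $\phi$ if its entries $X$, real or complex, are independent and satisfy $\bbE X=0$, $\bbE|X|^2=1$ and $\bbP(|X|\geq\phi t)\leq2e^{-t^2/2}$ for $t\geq1$.

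\begin{definition}[Asymmetric RIP]\label{d:ARIP}
We say that $A$ has the \textit{ARIP of order $s$ with distortion $\delta$} if
\[
(1-\delta)\alpha\|h\|^2\leq\|Ah\|^2\leq(1+\delta)\beta\|h\|^2,\qquad\forall h\in B_s,
\]
where $\alpha,\beta$ are as in \eqref{nearIso}. When $\alpha=\beta=1$ this is the RIP, and we write $\delta_s\leq\delta$.
\end{definition}

The ARIP of order $2s$ implies stable and robust uniform recovery by $\ell^1$ minimization, provided $\frac{(1+\delta)\beta}{(1-\delta)\alpha}<\frac{\sqrt2+1}{\sqrt2-1}$; see \cite[\S2.1]{CA}.

To discuss sharpness, let $m_{\dist}(s,N)$ be the least $m_0$ with the following property. For every $m\geq m_0$, every divisor $C$ of $m$ and every system with $\alpha=\beta=\Gamma_{\dist}=1$, distinct sampling with real standard Gaussian matrices gives $\bbP(\delta_s\leq1/2)\geq2/3$. Define $m_{\idt}(s,N)$ in the same way for identical sampling.

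\subsection{Distinct sampling}

\begin{theorem}[ARIP for distinct sampling]\label{t:dist}
Let $0<\delta,\varepsilon<1$ and $1\leq s\leq\min\{m,N\}$. Let $A$ be given by \eqref{Adef}--\eqref{nearIso} with distinct sampling. If
\[
m\gtrsim\delta^{-2}\cdot\frac\beta\alpha\cdot\Gamma_{\dist}^2\cdot s\cdot\big(L_{\dist}+\ln(2/\varepsilon)\big),
\]
with $L_{\dist}$ as in \eqref{Ldef}, then with probability at least $1-\varepsilon$ the matrix $A$ has the ARIP of order $s$ with distortion $\delta$.
\end{theorem}

The second term of $L_{\dist}$ is needed only if the sensors take very few measurements each.

\begin{theorem}[ARIP for distinct sampling -- Gaussian rate]\label{t:tall}
The conclusion of Theorem \ref{t:dist} also holds if its measurement condition is replaced by
\[
m\gtrsim\delta^{-2}\cdot\frac\beta\alpha\cdot\Gamma_{\dist}^2\cdot s\cdot\big(\ln(eN/s)+\ln(2/\varepsilon)\big)
\quad\text{and}\quad
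\frac mC\gtrsim\delta^{-2}\cdot\Big(\frac\beta\alpha\Big)^2\cdot\ln(2C).
\]
\end{theorem}

Without a condition on $m/C$, the logarithmic factor of Theorem \ref{t:dist} cannot be improved.

\begin{proposition}\label{p:dist}
For all $2\leq s\leq N$,
\[
m_{\dist}(s,N)\asymp s\ln(eN/s)+s\ln(s)\ln\big(2\min\{\ln(es),N/s\}\big).
\]
\end{proposition}

\subsection{Identical sampling}

\begin{theorem}[ARIP for identical sampling]\label{t:idt}
Let $0<\delta,\varepsilon<1$ and $1\leq s\leq\min\{m,N\}$. Let $A$ be given by \eqref{Adef}--\eqref{nearIso} with identical sampling. If
\[
m\gtrsim\delta^{-2}\cdot\frac\beta\alpha\cdot\Gamma_{\idt}^2\cdot s\cdot\big(L_{\idt}+\ln(2/\varepsilon)\big),
\]
with $L_{\idt}$ as in \eqref{Ldef}, then with probability at least $1-\varepsilon$ the matrix $A$ has the ARIP of order $s$ with distortion $\delta$.
\end{theorem}

\begin{proposition}\label{p:idt}
Let $2\leq s\leq N$ and $r=2\min\{s,N/s\}$. Then
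\[
s\ln(eN/s)+s\ln^2(r)\lesssim m_{\idt}(s,N)\lesssim s\ln(eN/s)+s\ln(s)\ln(r).
\]
\end{proposition}

If $s\leq N^\kappa$, then $\ln r$ is comparable to $\ln s$, and the two propositions give \eqref{sharp}. When $N/s=s^{o(1)}$, the bounds in Proposition \ref{p:idt} need not match, and we leave this range open. Note also that the lower bounds concern the RIP. They do not exclude recovery from fewer measurements.

\section{Examples}\label{s:examples}

\subsection{Block-diagonal measurement matrices}
Suppose that $C$ divides $N$, and split $U$ into consecutive blocks of rows $U_1,\ldots,U_C\in\bbC^{N/C\times N}$. Let $H_c$ be $\sqrt C$ times the projection onto the $c$th block of coordinates. Distinct sampling then gives $A=\sqrt{C/m}\,\diag(\Phi_1,\ldots,\Phi_C)U$ with independent subgaussian blocks $\Phi_c$. Here $\alpha=\beta=1$, and $\Gamma_{\dist}$ equals $\bar\Gamma(U)=\sqrt C\max_{c,j}\|U_ce_j\|$. Theorem \ref{t:tall} yields the following.

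\begin{corollary}
This block-diagonal system satisfies $\delta_s\leq\delta$ with probability at least $1-\varepsilon$ if
\[
m\gtrsim\delta^{-2}\Big(\bar\Gamma^2(U)\cdot s\cdot\big(\ln(eN/s)+\ln(2/\varepsilon)\big)+C\ln(2C)\Big).
\]
\end{corollary}

For the Fourier and cosine bases, $\bar\Gamma(U)\lesssim1$. At fixed $\delta$ and $\varepsilon$, blocks with $\gtrsim\ln(2C)$ rows therefore do as well as a dense Gaussian matrix. The corresponding bounds in \cite{EYRW,CA} have four logarithmic factors.

\subsection{Partial random circulant and time-frequency matrices}
Take identical sampling with $C=m$ and $U=I$, so that $\tilde A$ is a single subgaussian row $\xi^T$.

Given distinct $t_1,\ldots,t_m\in\mathbb Z_N$, let $H_ce_j=e_{t_c-j}$. Then $Ah=m^{-1/2}((\xi*h)_{t_c})_{c=1}^m$, so $A$ is a partial random circulant matrix.

Alternatively, let $N=m^2$, index the coordinates by $\mathbb Z_m^2$, and let $H_ce_{(a,b)}=e^{2\pi\mathrm{i}bc/m}e_{(0,c-a)}$. The columns of $A$ are then the time-frequency shifts of a random window of length $m$.

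In both cases $\alpha=\beta=1$. Also $H_1e_j,\ldots,H_Ce_j$ are orthonormal for each $j$, so $\Gamma_{\idt}=1$. Theorem \ref{t:idt} gives the next result.

\begin{corollary}
Each of these two matrices satisfies $\delta_s\leq\delta$ with probability at least $1-\varepsilon$ if
\[
m\gtrsim\delta^{-2}\cdot s\cdot\big(\ln(eN/s)+\ln^2(2m)+\ln(2/\varepsilon)\big).
\]
\end{corollary}

For fixed $\delta$ and $\varepsilon=1/N$, it is enough that $m\gtrsim s\ln N+s\ln^2s$. The condition in \cite{KMR} for both ensembles is $m\gtrsim s\ln^2(s)\ln^2(N)$.

\section{Outline of the proofs}\label{s:outline}
We regard the vector that maximizes a chaos process as a random variable $z$. We split $\bbC^m$ according to the singular values of a matrix $V_z$, and bound the contribution of each part by the information about $z$ needed to describe it. This section sets up the argument and states five lemmas, which are proved in \S\ref{s:lemmas}.

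\subsection{Reduction to a Gaussian chaos}
Put $\theta^2=2\alpha\Gamma^2s/m$ and $R=\beta/\theta^2$. In both scenarios we shall write $\|Ah\|=\theta\|V_h\xi\|$. Here $\xi\in\bbC^d$ is subgaussian and $h\mapsto V_h\in\bbC^{m\times d}$ is a linear map with
\begin{equation}\label{Vcond}
\|V_{e_j}\|\leq(2s)^{-1/2}\quad\forall j,\qquad\quad\|V_h\|_F^2\leq R\|h\|^2\quad\forall h\in\bbC^N.
\end{equation}
In particular $\|V_h\|\leq1$ on $B_s$. Each of our measurement conditions implies $m\geq2s\beta/\alpha$, so we assume throughout that
\begin{equation}\label{standing}
2s\leq m,\qquad R\leq(m/s)^2.
\end{equation}
Let $g,g'$ be independent standard Gaussian vectors in $\bbR^d$, and let $Y=\sup_{h\in B_s}\|V_hg\|$.

\begin{lemma}[Reduction]\label{l:reduce}
Let $L\geq1$. Suppose that every measurable $z=z(g,g')$ taking finitely many values in $B_s$ satisfies
\begin{equation}\label{goal}
\bbE|\ip{V_zg}{V_zg'}|\lesssim\sqrt{L\,(\bbE Y^2+R+L)}.
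\end{equation}
Then \eqref{meas} implies that $A$ has the ARIP of order $s$ with distortion $\delta$, with probability at least $1-\varepsilon$.
\end{lemma}

From now on we fix such a random vector $z$. We set $J=\lceil\log_2m\rceil$, and sums over $n$ run from $0$ to $J$.

\subsection{Information}
A random variable is \textit{auxiliary} if it takes finitely many values and is a function of $z$ and of randomness independent of $(g,g')$. For auxiliary $W$, data processing gives
\begin{equation}\label{dataproc}
\sI(g;W)\leq\sI(W;z),\qquad\bbE\,\sD\big(\Law(g'\mid g,W)\,\|\,\gamma\big)=\sI(g';W\mid g)\leq\sI(W;z),
\end{equation}
and likewise with $g$ and $g'$ exchanged. If $W_1,\ldots,W_k$ are independent given $z$, then
\begin{equation}\label{subadd}
\sI(W_1,\ldots,W_k;z)\leq\textstyle\sum_i\sI(W_i;z).
\end{equation}
A random word $\tau$ of length $|\tau|$ over an alphabet of $a$ letters satisfies
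\begin{equation}\label{word}
\sH(\tau)\leq\ln2+\ln(2a)\,\bbE|\tau|,
\end{equation}
as one sees by comparing its law with the weights $\frac12(2a)^{-|\tau|}$. Finally, for a complex matrix $M$ with $\|M\|\leq1$ and a probability measure $\mu$ on $\bbR^d$,
\begin{equation}\label{DV}
\int\|Mv\|^2\,\mathrm d\mu(v)\leq2\|M\|_F^2+4\,\sD(\mu\,\|\,\gamma).
\end{equation}
Indeed, the eigenvalues $a_i$ of $\mathrm{Re}(M^*M)$ lie in $[0,1]$, so
\[
\ln\bbE e^{\|Mg\|^2/4}=-\tfrac12\textstyle\sum_i\ln(1-a_i/2)\leq\tfrac12\|M\|_F^2 .
\]
Now \eqref{DV} follows from the variational inequality $\int f\,\mathrm d\mu\leq\sD(\mu\|\gamma)+\ln\int e^f\mathrm d\gamma$.

\subsection{Sampling}
Choose a set $S=S(z)$ of size $s$ containing the support of $z$, and define a probability vector on $S$ by
\[
p_j=\frac{|z_j|}{\sqrt s}+\frac1s\Big(1-\frac{\|z\|_1}{\sqrt s}\Big).
\]
Draw $j$ from $p$. Then draw $\omega\in\{\pm1\pm\mathrm i\}$ with mean $z_j/(\sqrt sp_j)$, which is possible since this number lies in the unit disc. We call $x=\sqrt s\,\omega e_j$ an \textit{atom}. Atoms $x,x_1,x_2,\ldots$ are always drawn independently, given $z$, of each other and of all variables constructed before them. We write $\bbE_x$ for expectation over these atoms alone. Since $\|p\|^2\leq4/s$, Jensen's inequality gives $\sH(x\mid z)\geq\ln(s/4)$. There are $4N$ possible atoms, and so
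\begin{equation}\label{atom}
\bbE_xx=z,\qquad\|V_x\|\leq1,\qquad\sI(x;z)\leq\ln(16N/s).
\end{equation}

Let $M(x),M'(x)\in\bbC^{m\times d}$ depend on an atom, and possibly on earlier variables. Denote their $\bbE_x$-means by $\bar M,\bar M'$. At scale $n$ we put
\begin{equation}\label{wdef}
\hat M=2^{-n}\sum_{i\leq2^n}M(x_i),\qquad\hat M'=2^{-n}\sum_{2^n<i\leq2^{n+1}}M'(x_i),\qquad w=(\hat M')^*\hat Mg.
\end{equation}
The formula for the variance of an average gives, for fixed $u$,
\begin{equation}\label{var}
\bbE_x\|(\hat M')^*u\|^2\leq\sigma^2\|u\|^2,\qquad\text{where }\sigma^2=\|\bar M'\|^2+2^{-n}\bbE_x\|M'(x)\|^2 .
\end{equation}
The two averages in \eqref{wdef} are conditionally independent and unbiased. Hence
\begin{equation}\label{sampling}
|\ip{\bar Mg}{\bar M'g'}|\leq\bbE_x|\ip{w}{g'}|,\qquad
\bbE_x\|w\|^2\leq\sigma^2\big(\|\bar Mg\|^2+2^{-n}\bbE_x\|M(x)g\|^2\big).
\end{equation}

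\subsection{Resolutions}

\begin{definition}
Let $L\geq\ln(eN/s)$. A \textit{resolution of cost $L$} is a family of auxiliary orthogonal projections $Q_0,\ldots,Q_J$ of $\bbC^m$, with mutually orthogonal ranges and sum $I$, such that almost surely
\[
\|Q_nV_z\|\lesssim2^{-n/2},\qquad\sum_n2^{-n}\rank Q_n\leq R+1,
\]
and such that the numbers $\sI_n=\sI(Q_0,\ldots,Q_n;z)$ satisfy $\sum_n2^{-n}\sI_n\lesssim L$. It is \textit{diagonal} if every $Q_n$ is a diagonal matrix.
\end{definition}

We write $P_n=Q_0+\dots+Q_n$ and $P_{-1}=0$. Note that $\sum_n2^{-n}\rank P_n\leq2(R+1)$. Apply \eqref{DV} conditionally on $(P_n,x)$, and use \eqref{dataproc}, \eqref{subadd} and \eqref{atom}. This gives $\bbE\|P_nV_xg\|^2\leq2\,\bbE\rank P_n+4\sI_n+4\ln(16N/s)$, and the same for $g'$. Therefore
\begin{equation}\label{nu}
\sum_n\nu_n\lesssim R+L,\qquad\text{where }\nu_n=2^{-n}\,\bbE\big(\|P_nV_xg\|^2+\|P_nV_xg'\|^2\big).
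\end{equation}

Resolutions can be built from approximations to $V_z$.

\begin{lemma}[Thresholding]\label{l:thresh}
Let $L\geq\ln(eN/s)$. Let $F_0,\ldots,F_J$ be auxiliary matrices with $m$ rows, independent given $z$, with $\sum_n2^{-n}\sI(F_n;z)\lesssim L$. Suppose that, almost surely,
\[
\big|\|F_n^*u\|-\|V_z^*u\|\big|\leq15\cdot2^{-n/2}\qquad\text{for all unit vectors }u\in\bbC^m.
\]
Then there is a resolution of cost $L$. It is diagonal if the $F_n$ are diagonal.
\end{lemma}

An empirical average of atoms is a natural candidate for $F_n$, but it reveals too much about $z$. The remaining three lemmas reduce this information. The first allows all scales to share the information in a single sample.

\begin{lemma}[Telescoping]\label{l:tele}
Let $\cG_{-1}\subseteq\dots\subseteq\cG_J$ be $\sigma$-fields. Let $\lambda_1,\lambda_2,\ldots$ take finitely many values and, given $z$, be i.i.d.\ and independent of $\cG_J$. For an integer $K\geq1$, let $\blam_n$ consist of the first $K2^n$ of these variables and $\blam_n'$ of the next $K2^n$. Then
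\[
\sum_n2^{-n}\Big(\sI(\blam_n;\cG_n\mid\cG_{n-1})+\tfrac12\sI(\blam_n;\blam_n'\mid\cG_n)\Big)\leq K\,\sI(\lambda_1;z).
\]
\end{lemma}

The second replaces atoms by labels from an alphabet of size polynomial in $m$, at an additive cost of $\ln(2N)$. It relies on the Frobenius bound in \eqref{Vcond} holding for all vectors, sparse or not. Put
\[
\Lambda=\ln\big(2\min\{m,N/s\}\big).
\]

\begin{lemma}[Localization]\label{l:local}
There are a level function $\ell:S\to\{0,\ldots,J\}$ and variables $G_0,\ldots,G_J$, all determined by $z$, and a label $\lambda=\lambda(z,x)$, with the following properties. Write $z^{(n)}$ and $x^{(n)}$ for the restrictions of $z$ and $x$ to $\{j:\ell(j)\leq n\}$, and let $\pi_n=\sum_{\ell(j)=n}p_j$.
\begin{enumerate}
\item[(i)] $G_n$ determines $G_0,\ldots,G_{n-1}$, and $(G_n,\lambda)$ determines $x^{(n)}$.
\item[(ii)] $\|V_{z-z^{(n)}}\|^2\leq2^{-n}$ and $\|V_{z^{(n)}-z^{(n-1)}}\|^2\leq2^{1-n}\pi_n$.
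\item[(iii)] $\sum_n2^{-n}\sH(G_n)\lesssim\ln(2N)$ and $\sI(\lambda;z)\lesssim\Lambda$. The label takes at most $m^{O(1)}$ values.
\end{enumerate}
\end{lemma}

Given $K$, let $\blam_n$ be the sequence of labels of the first $K2^n$ atoms, and put
\begin{equation}\label{zhat}
\hat z_n=\frac1{K2^n}\sum_{i\leq K2^n}x_i^{(n)}.
\end{equation}
By (i), the pair $(G_n,\blam_n)$ determines $\hat z_0,\ldots,\hat z_n$. The third lemma discards the information in these labels that is not shared with an independent sample.

\begin{lemma}[Resampling]\label{l:resample}
Let $f$ map $B_s$ into a normed space. Suppose that for each $n$ there are a function $\tau_n$ of $(z,\blam_n)$ and a deterministic map $\psi_n$ such that, almost surely,
\[
\|\psi_n(G_n,\blam_n,\tau_n)-f(z)\|\leq5\cdot2^{-n/2}.
\]
Then there are auxiliary $F_0,\ldots,F_J$, independent given $z$, with $\|F_n-f(z)\|\leq15\cdot2^{-n/2}$ almost surely and
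\[
\sum_n2^{-n}\sI(F_n;z)\lesssim\ln(2N)+K\Lambda+\sum_n2^{-n}\sH(\tau_n).
\]
\end{lemma}

In each scenario, it remains to show that a resolution of cost $L$ implies \eqref{goal}, and to construct such a resolution.

\section{Proofs I -- Distinct sampling}

\subsection{Reformulation as a chaos process}
Let $\xi\in\bbC^{mN}$ be the concatenation of the $m$ rows of $\tilde A_1,\ldots,\tilde A_C$. If row $i$ belongs to sensor $c$, put $Z_i=H_cU/(\theta\sqrt m)$. Let the $i$th row of $V_h$ equal $(Z_ih)^T$ on the $i$th block of $N$ coordinates and vanish elsewhere. Then $Ah=\theta V_h\xi$ and
\[
\|V_h\|=\max_i\|Z_ih\|,\qquad\|V_h\|_F^2=\sum_i\|Z_ih\|^2=\frac1{\theta^2C}\sum_c\|H_cUh\|^2.
\]
Thus \eqref{Vcond} holds.

\subsection{Estimation of the chaos}\label{ss:chaosdist}
We show that a diagonal resolution of cost $L$ implies \eqref{goal}. At scale $n$, take $M(x)=M'(x)=Q_nV_x$ in \eqref{wdef} and call the resulting vector $w_n$. Here $\sigma^2\lesssim2^{-n}$, so \eqref{sampling} gives
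\begin{equation}\label{distsplit}
\bbE|\ip{V_zg}{V_zg'}|\leq\sum_n\bbE|\ip{w_n}{g'}|,\qquad
\bbE\|w_n\|^2\lesssim2^{-n}\big(\bbE\|Q_nV_zg\|^2+\nu_n\big).
\end{equation}

The vector $w_n$ is supported on the blocks belonging to the rows selected by $Q_n$. Let $g_n'$ be the restriction of $g'$ to these blocks, and note that different $n$ use disjoint blocks. Define
\[
\cG_{-1}=\sigma(g),\qquad\cH_n=\cG_{n-1}\vee\sigma(Q_n),\qquad\cG_n=\cH_n\vee\sigma(g_n').
\]
Let $\mathbf x_n=(x_1,\ldots,x_{2^{n+1}})$. Then $w_n$ is determined by $\cH_n$ and $\mathbf x_n$. Apply \eqref{DV} conditionally to the row vector $w_n^*/\|w_n\|$, with the convention $0/0=0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{distDV}
\bbE|\ip{w_n}{g'}|\leq2\sqrt{D_n\,\bbE\|w_n\|^2},\qquad
D_n=1+\bbE\,\sD\big(\Law(g_n'\mid\cH_n,\mathbf x_n)\,\|\,\gamma\big).
\end{equation}

We have
\[
D_n=1+\bbE\,\sD\big(\Law(g_n'\mid\cH_n)\,\|\,\gamma\big)+\sI(\mathbf x_n;g_n'\mid\cH_n).
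\]
Given $(g,Q_0,\ldots,Q_n)$, the vectors $g_0',\ldots,g_n'$ are fixed disjoint groups of coordinates of $g'$. Since $\gamma$ is a product measure, the chain rule and \eqref{dataproc} bound the middle term by
\[
\bbE\,\sD\big(\Law(g'\mid g,Q_0,\ldots,Q_n)\,\|\,\gamma\big)\leq\sI_n.
\]
The last term equals $\sH(\mathbf x_n\mid\cH_n)-\sH(\mathbf x_n\mid\cG_n)$, which is at most $\sI(\mathbf x_n;\cG_n\mid\cG_{n-1})$. Lemma \ref{l:tele}, applied to the atoms with $K=2$, now gives
\[
\sum_n2^{-n}D_n\leq2+\sum_n2^{-n}\sI_n+2\ln(16N/s)\lesssim L.
\]
Combine this with \eqref{distsplit} and \eqref{distDV}, and apply the Cauchy--Schwarz inequality in $n$. Since $\sum_n\|Q_nV_zg\|^2\leq Y^2$ and \eqref{nu} holds, we obtain \eqref{goal}.

\subsection{Proof of Theorem \ref{t:dist}}\label{ss:descent}
If $N<m$, then $L_{\dist}=L_{\idt}$. In that case the theorem follows from \S\ref{ss:chaosidt} and \S\ref{ss:residt}, which use only \eqref{Vcond} and \eqref{standing}. So assume $N\geq m$. By \eqref{standing},
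\begin{equation}\label{distcost}
\ln(2N)+\ln(2m)\ln(2+R)\lesssim L_{\dist}.
\end{equation}
We apply Lemma \ref{l:resample} with $K=\lceil8\ln(2+2R)\rceil$ and
\[
f(z)=\diag(\|Z_1z\|,\ldots,\|Z_mz\|),
\]
in the space of real diagonal matrices with the spectral norm. The rows of $V_z$ have disjoint supports, so $\|V_z^*u\|=\|f(z)u\|$ for all $u$.

\subsubsection{Exceptional rows}
At scale $n$, call row $i$ \textit{large} if $\|Z_iz\|>2^{-n/2}$. Call it \textit{exceptional} if it is large and $\|Z_i(\hat z_n-z)\|>2\cdot2^{-n/2}$. Let $E_n$ be the set of exceptional rows.

For $k$ independent centered vectors of norm at most $2$ in a Hilbert space, the norm of the sum exceeds $t$ with probability at most $2e^{-t^2/(8k)}$ \cite[Thm.\ 3.5]{Pin}. Hence, given $z$, the event $\|Z_i(\hat z_n-z^{(n)})\|>2^{-n/2}$ has probability at most $2e^{-K/8}\leq1/(1+R)$. By Lemma \ref{l:local}(ii), this event occurs whenever $i\in E_n$. Moreover,
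\[
\sum_n2^{-n}\,\#\{i:\|Z_iz\|^2>2^{-n}\}\leq2\sum_i\|Z_iz\|^2\leq2R.
\]
It follows that
\begin{equation}\label{exc}
\sum_n2^{-n}\,\bbE|E_n|\leq2.
\end{equation}
For $i\notin E_n$, put $y_{n,i}=Z_i\hat z_n$ if $i$ is large, and $y_{n,i}=0$ otherwise. In both cases
\begin{equation}\label{cand}
\|y_{n,i}-Z_iz\|\leq2\cdot2^{-n/2}.
\end{equation}

\subsubsection{The remaining rows}
Listing all the large rows would cost too much. We describe them through the corrections of an online algorithm.

Identify $\bbC^N$ with $\bbR^{2N}$, with its dot product and $\ell^q$ norms. Let $q=2+\ln(1+R)$, let $q'$ be the conjugate exponent, and put $\Psi(v)=\frac12\|v\|_q^2$. Differentiating twice and using H\"older's inequality gives the standard estimate
\begin{equation}\label{smooth}
\Psi(v+b)\leq\Psi(v)+\nabla\Psi(v)\cdot b+\tfrac{q-1}2\|b\|_q^2 .
\end{equation}
If $b=Z_i^*u$ with $\|u\|=1$, then $\|b\|_\infty\leq(2s)^{-1/2}$ and $\|b\|^2\leq R$ by \eqref{Vcond}. Also, $z$ has at most $2s$ nonzero real coordinates. Thus
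\[
\|b\|_q\leq\mu:=(2s)^{1/q-1/2}R^{1/q},\qquad\|z\|_{q'}\leq(2s)^{1/2-1/q},\qquad\mu\|z\|_{q'}\leq e.
\]

Start from $v=0$ and run stages $n=0,\ldots,J$, carrying $v$ from each stage to the next. Write $\zeta=\nabla\Psi(v)$. In stage $n$, as long as some $i\notin E_n$ has $\|y_{n,i}-Z_i\zeta\|>3\cdot2^{-n/2}$, take the first such $i$ and update
\[
v\leftarrow v+\frac{2^{-n/2}}{(q-1)\mu^2}\,b,\qquad b=Z_i^*\frac{y_{n,i}-Z_i\zeta}{\|y_{n,i}-Z_i\zeta\|}.
\]
By \eqref{cand}, $b\cdot(z-\zeta)\geq2^{-n/2}$. By \eqref{smooth}, the update therefore lowers $\Psi(v)-v\cdot z$ by at least $2^{-n}/(2(q-1)\mu^2)$. This potential starts at $0$ and is never below $-\frac12\|z\|_{q'}^2$. So every stage terminates, and the numbers $t_n$ of updates satisfy
\begin{equation}\label{mistakes}
\sum_n2^{-n}t_n\leq e^2q.
\end{equation}
At the end of stage $n$, we have $\|Z_i(z-\zeta)\|\leq5\cdot2^{-n/2}$ for every $i\notin E_n$.

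\subsubsection{Construction of the resolution}
Let $\tau_n$ consist of two words. The first lists the updates of stages $0,\ldots,n$ in order, giving for each its stage, its row, and whether that row was large. The second lists the pairs $(i,\lfloor2^{n/2}\|Z_iz\|\rfloor)$ for $i\in E_n$.

Since $(G_n,\blam_n)$ determines $\hat z_0,\ldots,\hat z_n$, the first word allows one to replay the updates and recover $\zeta$ at the end of stage $n$. Together with the second word, this gives every $\|Z_iz\|$ to within $5\cdot2^{-n/2}$, and so defines $\psi_n$. Both alphabets have size $m^{O(1)}$. By \eqref{word}, \eqref{exc} and \eqref{mistakes},
\[
\sum_n2^{-n}\sH(\tau_n)\lesssim1+\ln(2m)\sum_n2^{-n}\,\bbE\big(t_0+\dots+t_n+|E_n|\big)\lesssim\ln(2m)\ln(2+R).
\]
The same bound holds for $K\Lambda$. In view of \eqref{distcost}, Lemmas \ref{l:resample} and \ref{l:thresh} give a diagonal resolution of cost $L_{\dist}$. The theorem follows from \S\ref{ss:chaosdist} and Lemma \ref{l:reduce}. \qed

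\subsection{Proof of Theorem \ref{t:tall}}
For $n<J$, let $Q_n$ select the rows with $2^{-n}<\|Z_iz\|^2\leq2^{1-n}$, and let $Q_J$ select the rest. Then $\|Q_nV_z\|^2\leq2^{1-n}$ for all $n$. Also $\sum_{n<J}2^{-n}\rank Q_n\leq R$ and $2^{-J}\rank Q_J\leq1$.

Rows of the same sensor have the same $Z_i$, so $Q_n$ is specified by a list of $(C/m)\rank Q_n$ sensors. The projection $Q_J$ is determined by the others. By \eqref{word},
\[
\sum_n2^{-n}\sI_n\leq2\sum_{n<J}2^{-n}\sH(Q_n)\lesssim1+\frac{RC}m\ln(2C).
\]
This is therefore a diagonal resolution of cost $L=\ln(eN/s)+(RC/m)\ln(2C)$. Since $\Gamma^2sR/m=\beta/(2\alpha)$, the hypotheses imply \eqref{meas} with this $L$. Now apply \S\ref{ss:chaosdist} and Lemma \ref{l:reduce}. \qed

\section{Proofs II -- Identical sampling}

\subsection{Reformulation as a chaos process}
Let $\xi\in\bbC^{mN/C}$ be the concatenation of the rows of $\tilde A$. Let $V_h$ be block diagonal, with $m/C$ copies of the $C\times N$ matrix
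\[
\frac1{\theta\sqrt m}\begin{bmatrix}H_1Uh&\cdots&H_CUh\end{bmatrix}^T.
\]
Then $\theta V_h\xi$ is a permutation of $Ah$. The bounds \eqref{Vcond} follow from the definition of $\Gamma_{\idt}$ and from \eqref{nearIso}.

The rest of this section uses only \eqref{Vcond} and \eqref{standing}. We put $L=L_{\idt}$, so that
\begin{equation}\label{idtcost}
\ln(2N)+\ln(2m)\,\Lambda\lesssim L.
\end{equation}

\subsection{Estimation of the chaos}\label{ss:chaosidt}
We show that any resolution of cost $L$ implies \eqref{goal}. Different scales no longer involve disjoint coordinates of $g'$, so we use Lemma \ref{l:local} in place of that property. Draw fresh atoms, with labels $\lambda_i$, and put
\[
W_n=(Q_0,\ldots,Q_n,G_n,\lambda_1,\ldots,\lambda_{2^{n+1}}),\qquad D_n=1+\sI(W_n;z).
\]
By \eqref{subadd}, $D_n\leq1+\sI_n+\sH(G_n)+2^{n+1}\sI(\lambda;z)$. Lemma \ref{l:local}(iii) and \eqref{idtcost} give
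\begin{equation}\label{Dsum}
\sum_n2^{-n}D_n\lesssim L.
\end{equation}
Write $V^{(n)}=V_{z^{(n)}}$ and $\Delta_n=V^{(n)}-V^{(n-1)}$, so that $V^{(-1)}=0$ and $V^{(J)}=V_z$. Telescoping the quantities $\ip{P_nV^{(n)}g}{V^{(n)}g'}$ gives
\begin{equation}\label{three}
\ip{V_zg}{V_zg'}=\sum_n\Big(\ip{Q_nV^{(n)}g}{Q_nV^{(n)}g'}+\ip{P_{n-1}V^{(n)}g}{\Delta_ng'}+\ip{\Delta_ng}{P_{n-1}V^{(n-1)}g'}\Big).
\end{equation}

\subsubsection{Estimation of the three terms}
Suppose that the vector $w$ in \eqref{wdef} is a function of $(g,W_n)$. Then \eqref{dataproc} and \eqref{DV} give $\bbE|\ip w{g'}|\leq2(D_n\bbE\|w\|^2)^{1/2}$. By Lemma \ref{l:local}(i), this applies to the following choices.

For the first term of \eqref{three}, take $M(x)=M'(x)=Q_nV_{x^{(n)}}$. We have
\[
\|Q_nV^{(n)}\|\leq\|Q_nV_z\|+\|V_{z-z^{(n)}}\|\lesssim2^{-n/2},
\]
and so $\sigma^2\lesssim2^{-n}$. Since $x^{(n)}$ is either $x$ or $0$, \eqref{sampling} yields
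\begin{equation}\label{term1}
\bbE|\ip{Q_nV^{(n)}g}{Q_nV^{(n)}g'}|\lesssim\sqrt{2^{-n}D_n}\,\big(\bbE\|Q_nV^{(n)}g\|^2+\nu_n\big)^{1/2}.
\end{equation}

For the second term, take $M(x)=P_{n-1}V_{x^{(n)}}$ and $M'(x)=V_{x^{(n)}-x^{(n-1)}}$. Then $\bbE_x\|M'(x)\|^2\leq\pi_n$, and Lemma \ref{l:local}(ii) gives
\begin{equation}\label{sigmapi}
\sigma^2\leq3\cdot2^{-n}\pi_n.
\end{equation}
As $z^{(n)}\in B_s$, we have $\|\bar Mg\|\leq Y$. Using also $\pi_n\leq1$, we find
\begin{equation}\label{term2}
\bbE|\ip{P_{n-1}V^{(n)}g}{\Delta_ng'}|\lesssim\sqrt{2^{-n}D_n}\,\big(\bbE[\pi_nY^2]+\nu_n\big)^{1/2}.
\end{equation}

Since $\sum_n\pi_n=1$, the Cauchy--Schwarz inequality, \eqref{nu} and \eqref{Dsum} bound the sum of \eqref{term2} over $n$ by the right-hand side of \eqref{goal}. The third term is treated in the same way, with $g$ and $g'$ exchanged and $M(x)=P_{n-1}V_{x^{(n-1)}}$. To sum \eqref{term1}, it remains to prove
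\begin{equation}\label{triang}
\sum_n\bbE\|Q_nV^{(n)}g\|^2\lesssim\bbE Y^2+R+L.
\end{equation}

\subsubsection{Proof of \eqref{triang}}
We have $\sum_nQ_nV^{(n)}=V_z-\sum_nP_{n-1}\Delta_n$. The ranges of the $Q_n$ are orthogonal, so
\begin{equation}\label{triang2}
\Big(\sum_n\|Q_nV^{(n)}g\|^2\Big)^{1/2}\leq Y+\sum_n\|P_{n-1}\Delta_ng\|.
\end{equation}
For each value of $P_{n-1}$, fix a $\frac12$-net of the unit sphere of its range with at most $5^{2\rank P_{n-1}}$ points. If $P_{n-1}=0$, use $\{0\}$. Choose a point $u_n$ of this net, as a function of $(g,z,P_{n-1})$, such that $\|P_{n-1}\Delta_ng\|\leq2|\ip g{\Delta_n^*u_n}|$.

Let $\hat M'$ be the average used for the second term above. Put
\[
v_n=(\hat M')^*u_n,\qquad\eta_n^2=\bbE_x\big|\ip g{v_n/\|v_n\|}\big|^2.
\]
Then $\bbE_xv_n=\Delta_n^*u_n$, and $\bbE_x\|v_n\|^2\leq3\cdot2^{-n}\pi_n$ by \eqref{var} and \eqref{sigmapi}. The Cauchy--Schwarz inequality, first under $\bbE_x$ and then in $n$, gives
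\[
\|P_{n-1}\Delta_ng\|^2\leq12\cdot2^{-n}\pi_n\eta_n^2,\qquad
\Big(\sum_n\|P_{n-1}\Delta_ng\|\Big)^2\leq12\sum_n2^{-n}\eta_n^2.
\]
The vector $v_n$ is a function of $(W_n,u_n)$. Therefore \eqref{DV} and \eqref{dataproc} imply
\[
\bbE\eta_n^2\leq2+4\,\sI(g;W_n,u_n)\leq2+4\,\sI(W_n;z)+4\,\sH(u_n\mid W_n)\lesssim D_n+\bbE\rank P_{n-1}.
\]
Hence $\sum_n2^{-n}\bbE\eta_n^2\lesssim L+R$. With \eqref{triang2}, this proves \eqref{triang}, and so \eqref{goal}.

\subsection{Proof of Theorem \ref{t:idt}}\label{ss:residt}
We apply Lemma \ref{l:resample} with $f(z)=V_z$, the spectral norm and $K=\lceil50\ln(2m)\rceil$. Given $z$, call $\blam_n$ \textit{good} if $\|V_{\hat z_n}-V_{z^{(n)}}\|\leq2^{-n/2}$.

We use the matrix Bernstein inequality \cite[Thm.\ 1.6]{Tro} in the following form. A sum of $k$ independent centered $d_1\times d_2$ matrices, each of norm at most $2$, has norm greater than $t$ with probability at most $(d_1+d_2)\exp(-t^2/(8k+4t/3))$.

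Given $z$, the rows of all the matrices $V_{e_j}$, $j\in S$, lie in a space of dimension at most $sm$. We may thus take $d_1+d_2\leq2m^2$. With $k=K2^n$ and $t=k2^{-n/2}$, the conditional probability that $\blam_n$ is not good is at most $2m^2e^{-K/10}\leq m^{-2}$. In particular, a good sequence exists for every $z$.

Let $\tau_n$ be the empty word if $\blam_n$ is good. Otherwise let it be a good sequence, chosen as a function of $z$. Let $\psi_n$ return $V_{\hat z_n}$, computed from $\tau_n$ if this word is nonempty and from $\blam_n$ if it is empty. By Lemma \ref{l:local}(ii), the output is within $2\cdot2^{-n/2}$ of $V_z$. By \eqref{word},
\[
\sum_n2^{-n}\sH(\tau_n)\lesssim1+(J+1)\,m^{-2}K\ln(2m)\lesssim1.
\]
In view of \eqref{idtcost}, Lemmas \ref{l:resample} and \ref{l:thresh} give a resolution of cost $L$. The theorem follows from \S\ref{ss:chaosidt} and Lemma \ref{l:reduce}. \qed

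\section{Proofs of Propositions \ref{p:dist} and \ref{p:idt}}

\subsection{Upper bounds}
Write $m=ts$ with $t\geq1$. Then
\begin{align*}
L_{\dist}&\lesssim\ln(eN/s)+\ln^2(2t)+\ln(s)\ln(2\min\{t,N/s\}),\\
L_{\idt}&\lesssim\ln(eN/s)+\ln^2(2t)+\ln(s)\ln(2\min\{s,N/s\}).
\end{align*}
For the second line, consider $t\leq s$ and $t>s$ separately. The ratio $\ln^2(2t)/t$ tends to zero. The ratio $\ln(s)\ln(2t)/t$ is as small as we wish once $t$ exceeds a large multiple of $\ln(s)\ln(2\ln(es))$. Theorems \ref{t:dist} and \ref{t:idt}, with $\delta=1/2$ and $\varepsilon=1/3$, now give both upper bounds.

\subsection{A criterion for failure of the RIP}
For $s\geq2$, any real matrix with $\delta_s\leq1/2$ has $m\gtrsim s\ln(eN/s)$ rows \cite[Cor.\ 10.8]{FR}. So only the second term of each lower bound needs proof. We may assume that $s$ is large in Proposition \ref{p:dist} and that $r$ is large in Proposition \ref{p:idt}, since otherwise the first term dominates. In this section $n=\lfloor\log_2s\rfloor$ and $U=I$.

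Let $\cW$ be a family of subsets of a finite set, all of one size, any two of which share at most half of their elements. The unit vectors $u_W=|W|^{-1/2}1_W$ are then at mutual distance at least $1$. Let $g$ be a standard Gaussian vector. By Sudakov's inequality and Gaussian concentration \cite{LT}, if $|\cW|$ is large then
\[
\bbP\Big(\max_{W\in\cW}\ip g{u_W}^2\geq2c_1\ln|\cW|\Big)\geq\frac12,
\]
where $c_1>0$ is absolute. In each scenario we shall find $2^n$-sparse unit vectors $h_W$ with
\begin{equation}\label{witness}
\|Ah_W\|^2\geq\frac{2^n}m\ip g{u_W}^2,\qquad W\in\cW.
\end{equation}
Then $\bbP(\delta_s\leq1/2)\leq1/2$ for every multiple $m$ of $C$ with $m\leq c_12^n\ln|\cW|$. Provided $C\leq c_12^n\ln|\cW|$, this gives a lower bound of order $s\ln|\cW|$.

\subsection{Lower bound in Proposition \ref{p:dist}}
Let $k=\lfloor\log_2\min\{\sqrt n,N/s\}\rfloor$ and $C=2^{n+k}\leq N$. Index both the sensors and the first $C$ coordinates by $\bbF_2^{n+k}$. Put $H_ce_j=(-1)^{c\cdot j}e_0$ for $j\in\bbF_2^{n+k}$, and $H_ce_j=e_j$ for the other coordinates. Orthogonality of characters gives $\alpha=\beta=1$, and clearly $\Gamma_{\dist}=1$.

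Let $\cW$ consist of the graphs of affine maps $\bbF_2^k\to\bbF_2^n$, so that $|\cW|=2^{n(k+1)}$. Write $W\in\cW$ as $a+W_0$ with $W_0$ linear, and put
\[
h_W=2^{-n/2}\sum_{j\in W_0^\perp}(-1)^{a\cdot j}e_j .
\]
Then $H_ch_W=2^{n/2}1_W(c)e_0$. Let $g_c$ be the entry of $\tilde A_c$ in its first row and column $0$. We get $\|Ah_W\|^2\geq(2^n/m)\sum_{c\in W}g_c^2$, which implies \eqref{witness}.

For large $s$ we have $C\leq2^n\sqrt n\leq c_12^n\ln|\cW|$. Since $\ln|\cW|\gtrsim\ln(s)\ln(2\min\{\ln(es),N/s\})$, the result follows. \qed

\subsection{Lower bound in Proposition \ref{p:idt}}
This example is built from Pauli matrices and their stabilizer states. Let $k=\lfloor\log_2\min\{s,N/s\}\rfloor-1$ and $C=2^n$. Then $k\leq n$ and $2^{n+k}\leq N/2$. Regard $\bbF_2^k$ as a subspace of $\bbF_2^n$. Index the sensors by $\bbF_2^n$ and the first $2^{n+k}$ coordinates by $\bbF_2^k\times\bbF_2^n$, and put
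\[
H_ce_{(a,b)}=(-1)^{b\cdot c}e_{(0,a+c)}.
\]
At least $C$ coordinates remain, and on these we let the $H_c$ act as $C$ different cyclic shifts. Orthogonality of characters gives $\alpha=\beta=1$. For each $j$ the vectors $H_ce_j$ are orthonormal, so $\Gamma_{\idt}=1$.

Let $\cW$ consist of the subspaces of $\bbF_2^k$ of dimension $\lfloor k/2\rfloor$. Counting graphs of linear maps gives $|\cW|\geq2^{\lfloor k^2/4\rfloor}$. Put $h_W=2^{-n/2}1_{W\times W^\perp}$, where $W^\perp$ is taken in $\bbF_2^n$. This is a $2^n$-sparse unit vector, and
\[
H_ch_W=\frac{2^{n/2}}{|W|}\,1_W(c)\sum_{a\in W}e_{(0,a)}.
\]
Let $g_a$ be the entry of $\tilde A$ in its first row and column $(0,a)$. This row contributes $2^n\ip g{u_W}^2/(m|W|)$ to $\|Ah_W\|^2$ for each $c\in W$, which gives \eqref{witness}.

For large $r$ we have $C\leq c_12^n\ln|\cW|$ and $\ln|\cW|\gtrsim\ln^2r$, as required. \qed

\section{Proofs of the lemmas}\label{s:lemmas}

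\subsection{Proof of Lemma \ref{l:reduce}}
Let
\[
X=\sup_{h\in B_s}|\ip{V_hg}{V_hg'}|,\qquad T(\xi)=\sup_{h\in B_s}\big|\|V_h\xi\|^2-\|V_h\|_F^2\big|.
\]
We first show, along the lines of \cite{KMR}, that
\begin{equation}\label{compare}
\|T(\xi)\|_{L^p}\lesssim\|X\|_{L^p},\qquad p\geq1.
\end{equation}
We use two standard facts about sums with values in a normed space.

The first is decoupling \cite[Thm.\ 3.1.1]{dlPG}. If $\xi'$ is an independent copy of $\xi$, then
\[
\Big\|\sum_{i\neq j}f_{ij}(\xi_i,\xi_j)\Big\|_{L^p}\lesssim\Big\|\sum_{i\neq j}f_{ij}(\xi_i,\xi_j')\Big\|_{L^p}.
\]
The second is comparison \cite[Lems.\ 4.6 and 6.3]{LT}. Let $\eta_i$ be independent centered real variables and $\zeta_i$ independent symmetric ones, with $\bbP(|\eta_i|>t)\leq c_0\bbP(c_0|\zeta_i|>t)$ for all $t>0$ and some $c_0\geq1$. Then $\|\sum\eta_iv_i\|_{L^p}\leq2c_0^2\|\sum\zeta_iv_i\|_{L^p}$ for all vectors $v_i$.

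Equip $d\times d$ matrices with the seminorm $M\mapsto\sup_{h\in B_s}|\sum_{i,j}(V_h^*V_h)_{ij}M_{ij}|$. Then $T(\xi)$ is the seminorm of $\bar\xi\xi^T-I$, and $X$ is that of $g'g^T$. The diagonal part of $g'g^T$ is the average of $(Eg')(Eg)^T$ over diagonal sign matrices $E$. So the diagonal and off-diagonal parts of $g'g^T$ both have $L^p$ norm at most $2\|X\|_{L^p}$.

For the off-diagonal part of $\bar\xi\xi^T-I$, decouple, split $\xi$ and $\xi'$ into real and imaginary parts, and compare with Gaussians in each of the two vectors in turn. For the diagonal part, compare $\eta_i=|\xi_i|^2-1$ with $\zeta_i=g_ig_i'$, using $\bbP(|g_ig_i'|>t)\gtrsim e^{-2t}$. This proves \eqref{compare}.

Taking $\xi=g$ gives $\bbE Y^2\leq R+\bbE T(g)\lesssim R+\bbE X$. Apply \eqref{goal} to maximizers over finite sets increasing to a dense subset of $B_s$. This gives $\bbE X\lesssim\sqrt{L(\bbE X+R+L)}$. Since $\bbE X$ is finite,
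\[
\bbE X\lesssim\sqrt{RL}+L,\qquad\bbE Y^2\lesssim R+L.
\]
The function $Y$ is $1$-Lipschitz in $g$. For fixed $g$, the function $X$ is $Y$-Lipschitz in $g'$. The function $\bbE_{g'}X$ is $(\bbE Y)$-Lipschitz in $g$. Gaussian concentration therefore yields
\[
\|X\|_{L^p}\lesssim\bbE X+\sqrt p\,\|Y\|_{L^p}\lesssim\sqrt{R(L+p)}+L+p.
\]
Put $L'=L+\ln(2/\varepsilon)$ and $p=1+\ln(1/\varepsilon)$. By \eqref{compare} and Markov's inequality, with probability at least $1-\varepsilon$,
\[
\sup_{h\in B_s}\big|\|Ah\|^2-\bbE\|Ah\|^2\big|=\theta^2T(\xi)\lesssim\sqrt{\beta\theta^2L'}+\theta^2L'.
\]
Under \eqref{meas}, the supremum is thus at most $\alpha\delta$. Since $\alpha\|h\|^2\leq\bbE\|Ah\|^2\leq\beta\|h\|^2$, the ARIP follows. \qed

\subsection{Proof of Lemma \ref{l:thresh}}
For $n<J$, define $Q_n$ recursively as the spectral projection of $(I-P_{n-1})F_nF_n^*(I-P_{n-1})$ for the eigenvalues greater than $16^2\cdot2^{-n}$. Put $Q_J=I-P_{J-1}$. These projections are mutually orthogonal, and they are diagonal if the $F_n$ are.

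Let $n<J$. A unit vector $u$ orthogonal to the range of $P_n$ has $\|F_n^*u\|\leq16\cdot2^{-n/2}$, and hence $\|V_z^*u\|\leq31\cdot2^{-n/2}$. This bounds $\|Q_{n+1}V_z\|$, while $\|Q_0V_z\|\leq1$.

A unit vector $u$ in the range of $Q_n$ has $\|V_z^*u\|\geq2^{-n/2}$. Thus $2^{-n}\rank Q_n\leq\|Q_nV_z\|_F^2$. Summing over $n<J$ and adding $2^{-J}\rank Q_J\leq1$ gives the rank bound.

Finally, $Q_0,\ldots,Q_n$ are functions of $F_0,\ldots,F_n$. By \eqref{subadd}, $\sum_n2^{-n}\sI_n\leq2\sum_n2^{-n}\sI(F_n;z)\lesssim L$. \qed

\subsection{Proof of Lemma \ref{l:tele}}
Put $a(n,l)=2^{-n}\sH(\blam_n\mid\cG_l)$. The blocks $\blam_n$ and $\blam_n'$ have the same conditional law given $\cG_n$, and together they form $\blam_{n+1}$. Hence
\begin{align*}
2^{-n}\sI(\blam_n;\cG_n\mid\cG_{n-1})&=a(n,n-1)-a(n,n),\\
2^{-n-1}\sI(\blam_n;\blam_n'\mid\cG_n)&=a(n,n)-a(n+1,n).
\end{align*}
The sum in the lemma equals $a(0,-1)-a(J+1,J)$. We have $a(0,-1)\leq K\sH(\lambda_1)$. Conditioning also on $z$ gives $a(J+1,J)\geq K\sH(\lambda_1\mid z)$. \qed

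\subsection{Proof of Lemma \ref{l:local}}
If $N/s\leq m$, take $\ell=0$, constant $G_n$ and $\lambda=x$. The claims follow from \eqref{atom} and $N\leq m^2$. Suppose now that $N/s>m$, so that $\Lambda=\ln(2m)$. Write $V_j=V_{e_j}$.

\textit{A graph of small degree.} Define a deterministic graph on $\{1,\ldots,N\}$ by the neighborhoods
\[
\cN(j)=\{j\}\cup\big\{l:\|V_jV_l^*\|>2^{-J}/(2s)\big\}.
\]
This relation is symmetric. By duality, \eqref{Vcond} gives $\sum_l|\tr(MV_l^*)|^2\leq R\|M\|_F^2$ for every $M\in\bbC^{m\times d}$. Take $M=e_be_a^TV_j$ and sum over $a,b\leq m$ to get
\[
\sum_l\|V_jV_l^*\|_F^2\leq Rm\|V_j\|_F^2\leq Rm^2/(2s).
\]
Since $2^J\leq2m$ and $Rs\leq m^2$, it follows that $|\cN(j)|\leq1+8Rsm^4\leq9m^6$.

\textit{Levels.} For $j\in S$, let $\rho_j=\sum_{l\in\cN(j)\cap S}p_l$. Let $\ell(j)$ be the least $n\in\{0,\ldots,J-1\}$ with $\rho_j\geq2^{-n}$, or $J$ if there is none. Then $\rho_j\leq2^{1-\ell(j)}$. Suppose that $E\subseteq\{j:\ell(j)\geq n\}$. As $|z_j|\leq\sqrt sp_j$,
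\[
\Big\|\sum_{j\in E}z_jV_j\Big\|^2\leq s\sum_{j,l\in E}p_jp_l\|V_jV_l^*\|\leq\frac12\sum_{j\in E}p_j(\rho_j+2^{-J})\leq2^{1-n}\sum_{j\in E}p_j.
\]
Both parts of (ii) follow.

\textit{Centers.} Go through $S$ in order of decreasing $\rho_j$, breaking ties by index. Declare $j$ a center if $\cN(j)$ is disjoint from the neighborhoods of all earlier centers. Every $j\in S$ is then within graph distance $2$ of a center of level at most $\ell(j)$.

Let $T_n$ be the set of centers of level $n$, and put $G_n=(T_0,\ldots,T_n)$. The centers have disjoint neighborhoods, so their values $\rho_j$ sum to at most $1$. Hence
\[
\sum_n2^{-n}|T_n|\leq1+2^{-J}s\leq2.
\]
By \eqref{word}, $\sum_n2^{-n}\sH(G_n)\leq2\sum_n2^{-n}\sH(T_n)\lesssim\ln(2N)$.

\textit{Labels.} List the centers by increasing level, and by index within each level. Give the atom $x=\sqrt s\,\omega e_j$ the label $(\omega,\ell(j),a,b)$. Here $a$ is the position in the list of the first center within distance $2$ of $j$. The number $b$ is the position of $j$, in increasing order, among all vertices within distance $2$ of that center.

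There are at most $4(J+1)s(9m^6)^2$ labels, which completes the proof of (iii). If $\ell(j)>n$, then $x^{(n)}=0$. If $\ell(j)\leq n$, then the $a$th center has level at most $n$, so $G_n$ and the label identify $x$. This proves (i). \qed

\subsection{Proof of Lemma \ref{l:resample}}
Fix $n$. Let $W=(\blam_n,\tau_n)$, and let $W'=(\blam_n',\tau_n')$ be a conditionally independent copy of $W$ given $z$. Using fresh randomness, draw $W''$ from the conditional law of $W$ given $(G_n,W')$. Put $F_n=\psi_n(G_n,W'')$. We carry out this construction independently for different $n$, given $z$.

Both $\psi_n(G_n,W)$ and $\psi_n(G_n,W')$ are within $5\cdot2^{-n/2}$ of $f(z)$, so they are within $10\cdot2^{-n/2}$ of each other. The triples $(G_n,W',W)$ and $(G_n,W',W'')$ have the same law. Therefore $F_n$ is almost surely within $10\cdot2^{-n/2}$ of $\psi_n(G_n,W')$, and within $15\cdot2^{-n/2}$ of $f(z)$.

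Given $G_n$, the variables $z\to W'\to W''$ form a Markov chain. By data processing and the equality of laws,
\begin{align*}
\sI(F_n;z)&\leq\sH(G_n)+\sI(W'';z\mid G_n)\leq\sH(G_n)+\sI(W;W'\mid G_n)\\
&\leq\sH(G_n)+\sI(\blam_n;\blam_n'\mid G_n)+2\sH(\tau_n).
\end{align*}
Multiply by $2^{-n}$ and sum over $n$. The result follows from Lemma \ref{l:local}(iii) and from Lemma \ref{l:tele}, applied with $\cG_n=\sigma(G_n)$ and $\cG_{-1}$ trivial. \qed

\end{document}
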